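# Heat kernel expansion for confined interacting quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper extends the heat kernel expansion of the grand potential from ideal to interacting quantum gases. We take a smooth container of size $L$ in $D\ge2$ dimensions, a smooth external potential, and any smooth stable pair potential of finite range. We prove that $\ln\Xi$ has an asymptotic expansion in $1/L$ to all orders, whose coefficients are integrals of local invariants of the wall and of the external potential. For weakly coupled fermions the result holds at every fugacity, including $z>1$. For both statistics it holds in an explicit part of the region $z<1$. The expansion may be differentiated term by term. In two dimensions it yields Kac's formula, with its Euler characteristic term, for an interacting degenerate Fermi gas.

## 1 Introduction

This paper deals with interacting Bose and Fermi gases held by hard walls and an external potential. First, we show that their grand potential has a complete expansion of heat kernel type. Second, we show that the particle number, the energy and the entropy follow by termwise differentiation. Third, we describe how the wall and the interaction enter the leading terms.

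The degenerate Fermi gas needs particular attention. Zhang and Liu [1] wrote the grand potential of an ideal gas as

$$\ln\Xi\sim\sum_{l=0,\frac12,1,\dots}\frac{B_l\,\lambda^{2l-D}}{(4\pi)^l}\,h_{D/2+1-l}(z).\tag{1.1}$$

Here $\lambda$ is the thermal wavelength and $h_\nu(z)=\pm\mathrm{Li}_\nu(\pm z)$, with upper signs for bosons and lower signs for fermions throughout. They reached $z>1$ for fermions by continuing each term analytically, without a remainder estimate. For $D\geq 2$ they replaced the external potential by its mean. The Bose case of (1.1) is due to Kirsten and Toms [2].

The numbers $B_l$ are defined by the heat trace expansion $K(t)\sim(4\pi t)^{-D/2}\sum_lB_lt^l$. In the plane the first three measure the area, the perimeter and the Euler characteristic [3, 4]. All of them are integrals of local invariants [5]. This theory concerns one particle, so it does not apply once the particles interact.

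Much less is known with interactions. Geometric expansions for dilute classical gases are given in [6]. Macris, Martin and Pulé [7] obtained three terms for Brownian integrals that include the ideal quantum gas. The closest work to ours is that of Poghosyan and Zessin [8]. They found the volume and boundary terms for interacting Brownian loops at small fugacity, in planar convex domains with convex holes. This was later continued to the constant term [9] and adapted to a lattice model [10]. To our knowledge, the existing results for interacting quantum gases stop at remainder $o(1)$ and require small fugacity.

We obtain all orders, in every dimension $D\ge2$, without convexity and with an external potential. For fermions the fugacity is arbitrary. The price is that the pair potential must be smooth and of finite range.

The proof uses Ginibre's loop representation [11] and the cluster expansion theorem of Poghosyan and Ueltschi [12]. For $z\ge1$ we expand around the ideal gas, in the spirit of the Ursell operators of Grüter and Laloë [13], and use the Pauli principle to prove convergence. For lattice fermions, clustering at weak coupling is well known [14].

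Section 2 states the expansions. Section 3 shows that the density is insensitive to distant changes of the container. Section 4 derives the expansions from this. Section 5 discusses the leading coefficients, and section 6 concludes.

## 2 Expansions of grand potentials and thermodynamic quantities

In this section, we define the gas and state the two main results.

### 2.1 The interacting gas

Lengths are measured in units of $\lambda/\sqrt{4\pi}$. For a bounded open set $\Lambda\subset\mathbb R^D$ and a bounded real function $W$, let

$$H_N=\sum_{i=1}^N\big(-\Delta_i+W(x_i)\big)+g\sum_{i<j}v(x_i-x_j),\qquad \Xi(\Lambda,W)=\sum_{N\ge0}\operatorname{Tr}e^{-H_N}.\tag{2.1}$$

The boundary condition is Dirichlet. The trace is over the symmetric or antisymmetric part of $L^2(\Lambda;\mathbb C^q)^{\otimes N}$, where $q$ counts internal states. An external potential $U$ corresponds to $W=\beta U-\ln z$.

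The coupling is $g\ge0$. The function $v$ is real, smooth, radial, and compactly supported in $|x|<r_0$. It may have an attractive part, but it is stable: for some $b_v\ge0$ and all configurations,

$$\sum_{i<j}v(x_i-x_j)\ge-b_vN .$$

Let $\Omega$ be a bounded open set with smooth boundary, and let $w\in C^\infty(\overline\Omega)$ be real. We study

$$\Xi_L=\Xi\big(L\Omega,\;w(\cdot/L)\big),\qquad L\to\infty .$$

Let $z_*=\max e^{-w}$ be the largest local fugacity. We consider two regimes.

**(A)** The particles are bosons or fermions, and for some $a>0$,

$$\zeta:=z_*e^{a+gb_v}<1,\qquad \frac{qg\|v\|_1}{(4\pi)^{D/2}}\sum_{k\ge1}\frac{\zeta^k}{k^{D/2}}<a.\tag{2.2}$$

This holds for any $z_*<1$ if $g$ is small, and for any $g$ if $z_*$ is small.

**(B)** The particles are fermions, $z_*$ is arbitrary, and $g<g_0$. The threshold $g_0>0$ is constructed in section 3.3. It depends only on $D,q,z_*,r_0,b_v$ and $\|v\|_\infty$.

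### 2.2 The expansion of the grand potential

At $x_0\in\partial\Omega$, choose Cartesian coordinates with origin $x_0$ and last axis along the inner normal $\nu$. Locally $\Omega=\{x_D>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. The eigenvalues $\kappa_i$ of $\psi''(0)$ are the principal curvatures.

Give $\partial^\alpha w$ the weight $|\alpha|$ for $|\alpha|\ge1$. Give $\partial^\alpha\psi(0)$ the weight $|\alpha|-1$ for $|\alpha|\ge2$.

**Theorem 1.** *In regimes (A) and (B), for every $J\ge1$,*

$$\ln\Xi_L=\sum_{j=0}^{J-1}C_jL^{D-j}+O(L^{D-J}),\qquad C_j=\int_\Omega P_j\,dx+\int_{\partial\Omega}Q_{j-1}\,dS,\tag{2.3}$$

*where $Q_{-1}=0$ and:*

- *$P_j$ is an $O(D)$-invariant polynomial of weight $j$ in the derivatives of $w$;*
- *$Q_j$ is an $O(D-1)$-invariant polynomial of weight $j$ in the derivatives of $w$ and $\psi$.*

*Their coefficients are continuous functions of the local value of $w$, and otherwise depend only on the statistics and on $D,q,g,v$. The remainder is locally uniform in $g$, $w$ and $v$, the last two in the $C^\infty$ topology with $r_0$ and $b_v$ fixed.*

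### 2.3 The expansion of thermodynamic quantities

**Theorem 2.** *Let $\beta$, $g$ and $w$ depend smoothly on finitely many parameters, within regime (A) or (B). The endpoint $g=0$ is allowed. Then every $C_j$ is smooth in the parameters, and (2.3) may be differentiated any number of times with the same order of remainder.*

In particular, $N=z\partial_z\ln\Xi$, $E=-\partial_\beta\ln\Xi$ and $S/k_B=\ln\Xi+\beta E-N\ln z$ have complete expansions, and so do their derivatives.

## 3 Locality of the density in confined space

In this section, we show that the density near a point depends exponentially weakly on what happens far away.

Fix a smooth radial $\chi\ge0$ supported in $B(0,1)$ with $\int\chi=1$, and put $\chi_y=\chi(\cdot-y)$. The smeared density is

$$\rho(\Lambda,W;y)=-\partial_s\ln\Xi(\Lambda,W+s\chi_y)\big|_{s=0}\ge0 .$$

Fix $m>\ln z_*$. In regime (A), take it so close to $\ln z_*$ that (2.2) holds with $e^m$ in place of $z_*$. In regime (B), take $m=\ln z_*+1$. Call $(\Lambda,W)$ *admissible* if $W\ge-m$. No regularity of $\partial\Lambda$ is assumed. Unless indicated, constants $C,c>0$ do not depend on $\Lambda,W,y$ or $R$.

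**Proposition 3.** *For admissible pairs, $\rho\le C$. If two admissible pairs coincide inside $B(y,R)$, then*

$$|\rho(\Lambda,W;y)-\rho(\Lambda',W';y)|\le Ce^{-cR}.$$

### 3.1 Two tools

Let $A$ be $m$-sectorial with $\operatorname{Re}A\ge A_0$ as forms, where $A_0$ is self-adjoint, bounded below, and has discrete spectrum. Then

$$\operatorname{Tr}|e^{-A}|^p\le\operatorname{Tr}e^{-pA_0}\qquad(p>0).\tag{3.1}$$

Indeed, $\wedge^ne^{-tA}=e^{-tA_n}$, where $\operatorname{Re}A_n$ is at least the sum of the $n$ lowest eigenvalues of $A_0$. So the product of the $n$ largest singular values of $e^{-A}$ is at most the same product for $e^{-A_0}$. Weyl's majorization lemma [15] gives (3.1).

The second tool concerns an abstract gas

$$Z=\sum_{n\ge0}\frac1{n!}\int d\mu(x_1)\cdots d\mu(x_n)\,e^{-\sum_{i<j}u(x_i,x_j)},$$

with a complex measure $\mu$ and a symmetric $u$ with values in $\mathbb R\cup\{+\infty\}$. Put $\bar u=u$ where $u$ is finite and $\bar u=1$ elsewhere. Suppose that functions $\mathsf a,\mathsf b\ge0$ satisfy $\int e^{\mathsf a+2\mathsf b}d|\mu|<\infty$ and

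$$\sum_{i<j}u(x_i,x_j)\ge-\sum_i\mathsf b(x_i),\qquad\int|\bar u(x,x')|\,e^{\mathsf a(x')+\mathsf b(x')}d|\mu|(x')\le\mathsf a(x).\tag{3.2}$$

Let $\varphi_n$ be $1/n!$ times the sum, over connected graphs on $n$ vertices, of the product of $e^{-u}-1$ over the edges. Theorem 2.1 of [12] gives

$$\ln Z=\sum_{n\ge1}\int\varphi_n\,d\mu^n,\qquad\sum_{n\ge1}n\int|\varphi_n(x,\cdot)|\,d|\mu|^{n-1}\le e^{\mathsf a(x)+\mathsf b(x)}.\tag{3.3}$$

**Lemma 4.** *Let each object $x$ have a support $[x]\subset\mathbb R^D$, with $u(x,x')=0$ unless the supports meet. Let $\mu=\mu_s$ be holomorphic in $|s|<\delta_1$, and independent of $s$ on objects that miss $B(y,1)$. Assume that $|\mu_s|\le\mu_*$, that the above hypotheses hold for $\tilde\mu=e^{c\operatorname{diam}[x]}\mu_*$, and that*

$$\int_{[x]\cap B(y,1)\ne\emptyset}e^{\mathsf a+\mathsf b}\,d\tilde\mu\le C_0 .$$

*Let $Z_R$ be the partition function of the objects supported in $B(y,R)$. Then, at $s=0$,*

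$$|\partial_s\ln Z|\le C_0/\delta_1,\qquad|\partial_s\ln Z-\partial_s\ln Z_R|\le C_0\,e^{-c(R-1)}/\delta_1 .$$

*Proof.* Only clusters with an object meeting $B(y,1)$ depend on $s$. By (3.3) for $\tilde\mu$, their absolute sum is at most $C_0$, even with the extra weight $\exp(c\sum_i\operatorname{diam}[x_i])$. Those that occur in $\ln Z$ but not in $\ln Z_R$ have $\sum_i\operatorname{diam}[x_i]\ge R-1$. Cauchy's estimate in $s$ finishes the proof. ∎

### 3.2 Weakly degenerate gases: regime (A)

We follow [11] and [12, section 5]. The function $\Xi(\Lambda,W+s\chi_y)$ is the partition function of Brownian loops $x=(k,\omega)$ in $\Lambda$, of integer duration $k$, with

$$d\mu_s=\frac{q(\pm1)^{k+1}}{k}\exp\Big(-V(x)-\int_0^k(W+s\chi_y)(\omega(\tau))\,d\tau\Big)\,dx_1\,d\mathsf W^k_{x_1x_1}(\omega).$$

The bridge measure $\mathsf W^k_{x_1x_1}$ has mass $(4\pi k)^{-D/2}$. The interaction of two loops is

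$$u(x,x')=g\sum_{l<k,\;l'<k'}\int_0^1v\big(\omega(\tau+l)-\omega'(\tau+l')\big)\,d\tau,$$

and $V(x)$ is the same sum over pairs of distinct legs of one loop.

Let $[x]$ be the $r_0$-neighbourhood of the loop. Take $\mathsf a=ak$ and $\mathsf b=gb_vk+V(x)$. Stability gives $\mathsf b\ge0$ and the first condition in (3.2). Integrating over the base point of $x'$ bounds the left side of the second condition, for $\tilde\mu$, by

$$k\,\frac{qg\|v\|_1}{(4\pi)^{D/2}}\sum_{k'\ge1}\frac{e^{(m+a+gb_v+\delta_1\|\chi\|_\infty)k'}}{k'^{D/2}}\;\mathbb E_{k'}\,e^{c\operatorname{diam}[x']}.$$

The bridge expectation is at most $Ce^{Cc^2k'}$ and tends to $1$ as $c\to0$. By (2.2), the whole expression is therefore at most $ak$ for small $c$ and $\delta_1$. The same estimate, with a factor $C(1+\operatorname{diam}[x])^D$ for the position of the base point, bounds $C_0$.

The integrability hypothesis holds if the duration is bounded. All estimates are uniform in that bound, so dominated convergence removes it.

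Lemma 4 now applies. The two systems have the same $Z_R$, which proves Proposition 3 in regime (A).

### 3.3 Degenerate Fermi gases: regime (B)

For $z_*>1$ the loop expansion is not available, and we expand around the ideal gas instead. Let $\delta=g+|s|\le1$.

**The ideal gas.** Extend $U_0=e^{-(-\Delta+W)}$ by zero to $L^2(\mathbb R^D;\mathbb C^q)$, and put $G=(1+U_0)^{-1}$. Write the kernel of $U_0$ as $\int d\mathsf P_{xx'}(\omega)$, where

$$d\mathsf P_{xx'}=1_{\omega\subset\Lambda}\,e^{-\int_0^1W(\omega)}\,d\mathsf W^1_{xx'}\le e^m\,d\mathsf W^1_{xx'}.$$

We use the Combes–Thomas argument [16]. For small $\alpha>0$ and any bounded 1-Lipschitz $f$, the Gaussian bound gives $\|e^{2\alpha f}U_0e^{-2\alpha f}-U_0\|\le\frac12$. Since $\|G\|\le1$, it follows that

$$\|1_EG1_F\|\le2e^{-2\alpha\operatorname{dist}(E,F)}.\tag{3.4}$$

**Expansion around the ideal gas.** For paths $\omega_1,\dots,\omega_n$ of duration one and $J\subset\{1,\dots,n\}$, put

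$$I_J=g\sum_{\substack{i<j\\ i,j\in J}}\int_0^1v(\omega_i-\omega_j)+s\sum_{j\in J}\int_0^1\chi_y(\omega_j),\qquad\Psi_n=\sum_J(-1)^{n-|J|}e^{-I_J}.$$

For a function $F$ of $n$ paths, let $[F]$ be the operator with kernel $\int F\prod_jd\mathsf P_{x_jx_j'}$. Let $\mathcal A_n$ be the antisymmetrizing projection. The Feynman–Kac formula and Möbius inversion give

$$\Xi(\Lambda,W+s\chi_y)=\sum_N\sum_{n\le N}\binom Nn\operatorname{Tr}\mathcal A_N\big([\Psi_n]\otimes U_0^{\otimes(N-n)}\big).$$

This converges absolutely. After expanding $\Psi_n$ there are $3^N$ terms, and by (3.1) each is at most $C_\Lambda^N/(|J|!\,(N-|J|)!)$.

For every trace class $T$ on the $n$-particle space,

$$\sum_{N\ge n}\binom Nn\operatorname{Tr}\mathcal A_N\big(T\otimes U_0^{\otimes(N-n)}\big)=\det(1+U_0)\,\operatorname{Tr}\mathcal A_nG^{\otimes n}T .$$

For $T=T_1^{\otimes n}$, this is the coefficient of $t^n$ in $\det(1+U_0+tT_1)=\det(1+U_0)\det(1+tGT_1)$. The general case follows by polarization and continuity. Hence

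$$Z(s):=\frac{\Xi(\Lambda,W+s\chi_y)}{\det(1+U_0)}=\sum_{n\ge0}\operatorname{Tr}\mathcal A_nG^{\otimes n}[\Psi_n].\tag{3.5}$$

**Polymers.** Tile space by closed unit cubes. Let $Y(\omega)$ be the connected set of cubes within distance $r_0$ of $\omega$. At most $C^n$ connected sets of $n$ cubes contain a given cube.

A *label* is a pair $\iota=(\xi,Y)$ of a cube and a finite connected set of cubes. Its support is $X_\iota=Y\cup\{\xi\}$, and we put $d_\iota=\operatorname{dist}(\xi,Y)$. Let $\Pi_\xi$ and $\Pi_Y$ denote multiplication by the indicator functions. The estimates below use only the following consequence of (3.4):

$$\|\Pi_\xi G\Pi_Y\|\le Ce^{-\alpha d_\iota}.\tag{3.6}$$

In (3.5), insert $\sum_\xi\Pi_\xi$ to the left of each $G$, and sort each path by its set $Y(\omega)$. Only finitely many labels contribute. Grouping terms by the multiplicities $\mathbf n=(n_\iota)$ of the labels gives $Z=\sum_{\mathbf n}\eta(\mathbf n)$, where

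$$\eta(\mathbf n)=\frac{n!}{\prod_\iota n_\iota!}\operatorname{Tr}\mathcal A_n\Big(\bigotimes_j\Pi_{\xi_j}G\Big)[\Psi_n1_{\mathbf n}].$$

Here $n=\sum n_\iota$, the list $(\xi_j,Y_j)_{j\le n}$ contains the labels with multiplicity, and $1_{\mathbf n}=\prod_j1_{Y(\omega_j)=Y_j}$.

Suppose the labels split into two groups whose supports share no cube. Then $\Psi_n$ factorizes, and every permutation that mixes the groups contributes zero to the trace. So $\eta$ factorizes. Thus $Z$ is a hard-core gas of *polymers*, which are the nonzero $\mathbf n$ whose labels are connected through shared cubes.

**The weight of a polymer.** Let $\mathcal E=\bigotimes_\iota\wedge^{n_\iota}L^2(Y_\iota;\mathbb C^q)$, and let $\mathcal T$ be the restriction of $[\Psi_n1_{\mathbf n}]$ to $\mathcal E$. Then $\eta(\mathbf n)=\operatorname{Tr}\mathcal G\mathcal T\mathcal J^*$, where the following two maps act on $\mathcal E$:

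$$\mathcal J=\sqrt{\frac{n!}{\prod n_\iota!}}\;\mathcal A_n,\qquad\mathcal G=\sqrt{\frac{n!}{\prod n_\iota!}}\;\mathcal A_n\bigotimes_j\Pi_{\xi_j}G .$$

We make three estimates.

*(i) The two maps.* Identify $\mathcal E$ with a subspace of $\wedge^n\bigoplus_\iota L^2(Y_\iota;\mathbb C^q)$. Put $e_\iota=e^{-\theta_1|Y_\iota|-\alpha d_\iota/4}$ with $\theta_1$ large and fixed, and define

$$S_1(f_\iota)=\sum_\iota e_\iota f_\iota,\qquad S_2(f_\iota)=\sum_\iota e_\iota e^{\alpha d_\iota}\Pi_{\xi_\iota}Gf_\iota .$$

We have $S_1S_1^*=\sum e_\iota^2\Pi_{Y_\iota}\le C$. By (3.6), also $S_2S_2^*\le C\sum e_\iota^2\Pi_{\xi_\iota}\le C$. On $\mathcal E$,

$$\wedge^nS_1=\prod_\iota e_\iota^{n_\iota}\,\mathcal J,\qquad \wedge^nS_2=\prod_\iota(e_\iota e^{\alpha d_\iota})^{n_\iota}\,\mathcal G.$$

Therefore

$$\|\mathcal G\|\,\|\mathcal J\|\le\prod_\iota\big(C^{|Y_\iota|}e^{-\alpha d_\iota/2}\big)^{n_\iota}.\tag{3.7}$$

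*(ii) The Pauli principle.* Use inclusion–exclusion:

$$1_{Y(\omega)=Y}=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}1_{Y(\omega)\subset Y'}.$$

The last indicator confines $\omega$ to an open set of volume at most $|Y|$. So each particle makes one of $2^{|Y|+1}$ choices: a set $Y'$, and whether it belongs to $J$ in $\Psi_n$. Regard this choice as an additional internal state. Then

$$[\Psi_n1_{\mathbf n}]=\Big(\bigotimes_j\Sigma_j'\Big)\,e^{-\tilde H}\,\Big(\bigotimes_j\Sigma_j\Big)^*.$$

The maps $\Sigma_j$ and $\Sigma_j'$ sum over these states, the latter with signs, and have norm at most $2^{(|Y_j|+1)/2}$. In $\tilde H$, each particle has Dirichlet conditions on the intersection of $\Lambda$ with its chosen open set, and only particles in $J$ interact or feel $s\chi_y$.

The operator $\tilde H$ commutes with permutations of particles with equal labels. Stability gives $\operatorname{Re}\tilde H\ge\sum_j(-\Delta_j-C)$. Apply (3.1) on the subspace antisymmetric within each label, and use $\operatorname{Tr}\wedge^nT\le(\operatorname{Tr}T)^n/n!$ for $T\ge0$. This gives

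$$\operatorname{Tr}|\mathcal T|^{1/2}\le\prod_\iota\frac{C^{|Y_\iota|n_\iota}}{n_\iota!}.\tag{3.8}$$

*(iii) Smallness.* Let $k$ be the largest number of labels in $\mathbf n$ with pairwise disjoint sets $Y$. Choose one path for each of these $k$ labels. The chosen paths do not interact with one another.

Fix the part $J'$ of $J$ among the other paths, and sum over the membership of the chosen ones. The result is $\pm e^{-I_{J'}}\prod_l(e^{-I'_l}-1)$, where $I'_l$ is the energy added by the $l$-th chosen path. We have $|I'_l|\le C\delta(1+N_l)$, where $N_l$ counts the other paths whose sets meet that of the $l$-th chosen path. By disjointness, $\sum_lN_l\le\sum_j|Y_j|$. With stability, this gives

$$|\Psi_n1_{\mathbf n}|\le\delta^k\prod_jC^{|Y_j|}.$$

Let $M(\omega)$ be the number of successive unit displacements of a Brownian path before time one. Then $|Y(\omega)|\le C(1+M(\omega))$. If $T$ is the exit time of the unit ball, the strong Markov property gives $\mathbb P(M\ge j)\le e^t(\mathbb Ee^{-tT})^j$ for all $t>0$. Since $\mathbb Ee^{-tT}\to0$ as $t\to\infty$, the tail of $|Y(\omega)|$ decays faster than any exponential. Consequently, for every $\theta$,

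$$\iint\mathsf W^1_{xx'}\big(Y(\omega)=Y\big)^2\,dx\,dx'\le C|Y|\sup_x\mathbb P_x\big(|Y(\omega)|\ge|Y|\big)\le C_\theta e^{-\theta|Y|}.$$

The Hilbert–Schmidt norm therefore satisfies, for every $\theta$,

$$\|\mathcal T\|_2\le\delta^k\prod_\iota\big(C_\theta e^{-\theta|Y_\iota|}\big)^{n_\iota}.\tag{3.9}$$

Hölder's inequality gives $\|\mathcal T\|_1\le\|\mathcal T\|_2^{2/3}(\operatorname{Tr}|\mathcal T|^{1/2})^{2/3}$. Combining (3.7)–(3.9), we obtain for every $\theta$

$$|\eta(\mathbf n)|\le\delta^{2k/3}\prod_\iota\frac{\big(C_\theta e^{-\theta|Y_\iota|-\alpha d_\iota/2}\big)^{n_\iota}}{(n_\iota!)^{2/3}}.\tag{3.10}$$

**Convergence.** Fix the set $\mathcal S$ of labels that occur, and sum (3.10) over all $n_\iota\ge1$. The factorials make the sum converge at any fugacity. It is at most $\delta^{2k/3}\prod_{\iota\in\mathcal S}t_\iota$, where $t_\iota=C'_\theta e^{-\theta|Y_\iota|-\alpha d_\iota/2}$.

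Take $c=\alpha/4$ and fix $\theta$ large. For each cube $\xi_0$, the sum

$$\sum_{X_\iota\ni\xi_0}t_\iota\,e^{2|X_\iota|+c\operatorname{diam}X_\iota}\tag{3.11}$$

is then finite and independent of $\xi_0$. Choose $M_0$ so that the labels with $|Y_\iota|+d_\iota>M_0$ contribute at most $\frac12$. Call the other labels short.

The set $Y$ of a short label meets those of at most $M_1$ short labels, where $M_1$ depends only on $M_0$ and $D$. By greedy selection, $k$ is at least $1/M_1$ times the number of short labels in $\mathcal S$. We may therefore drop $\delta^{2k/3}$ and instead multiply each short $t_\iota$ by $\delta^{2/(3M_1)}$. For $\delta\le\delta_0$ with $\delta_0$ small, the modified sum (3.11) is at most $1$. We set $g_0=\delta_0/4$ and $\delta_1=\delta_0/2$.

Put $F_\iota=t_\iota e^{|X_\iota|+c\operatorname{diam}X_\iota}$, with the modified $t_\iota$ at $\delta=\delta_0$. We claim that

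$$\sum_{\mathcal S\ni\iota\ \text{connected}}\ \prod_{\iota'\in\mathcal S\setminus\iota}F_{\iota'}\le e^{|X_\iota|}.$$

This follows by induction on the maximal size of $\mathcal S$. Removing $\iota$ leaves connected sets, each containing a label $\iota'$ that overlaps $\iota$. So the sum is at most $\exp\big(\sum_{\iota'}F_{\iota'}e^{|X_{\iota'}|}\big)\le e^{|X_\iota|}$.

Let $X_{\mathbf n}$ be the support of a polymer, and let $\mu_*(\mathbf n)$ be the right side of (3.10) at $\delta_0$. Both size and diameter are subadditive over connected labels, so

$$\sum_{X_{\mathbf n}\ni\xi_0}\mu_*(\mathbf n)\,e^{|X_{\mathbf n}|+c\operatorname{diam}X_{\mathbf n}}\le1 .$$

This is the Kotecký–Preiss condition [17]. Lemma 4 applies with $\mathsf a=|X_{\mathbf n}|$ and $\mathsf b=0$. It gives $\rho\le C$, and it shows that $\rho=-\partial_s\ln Z_{R/2}+O(e^{-cR})$.

**Comparison of the two systems.** For labels inside $B(y,R/2)$, the two systems have the same operators $\mathcal T$. They differ only through

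$$G-G'=G(U_0'-U_0)G'.$$

A path that starts in $B(y,3R/4)$ contributes to $U_0'-U_0$ only if it travels a distance $R/4$. The Schur test and (3.4) therefore give $\|1_{B(y,R/2)}(G-G')\|\le Ce^{-2c_1R}$ for some $c_1>0$.

Take the geometric mean of this bound and (3.4). It shows that, for these labels, $G_t=G+t(G'-G)$ satisfies (3.6) for all complex $|t|\le e^{c_1R}$. We choose the constant in (3.6) large enough from the start to cover this case.

Form $Z_{R/2}$ with $G_t$ in place of $G$. Then $\partial_s\ln Z_{R/2}$ is holomorphic in $t$ and bounded by $C$ on this disc. By the Schwarz lemma, its values at $t=0$ and $t=1$ differ by at most $Ce^{-c_1R}$. This completes the proof of Proposition 3. ∎

## 4 Expansion coefficients in $D(\ge2)$-dimensional confined space

In this section, we prove Theorems 1 and 2. Locality reduces the problem to a region of logarithmic size, where we flatten the wall and apply Taylor's formula.

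### 4.1 Derivatives in finite volume

**Lemma 5.** *Let $\Lambda\subset B(0,R)$ with $R\ge1$. Consider the Dirichlet operators*

$$H_N(t)=\sum_i\big(-\nabla_i\cdot\mathsf g_t(x_i)\nabla_i+W_t(x_i)\big)+\sum_{i<j}v_t(x_i,x_j),$$

*whose real symmetric coefficients are smooth, in the supremum norm, in a parameter $t$ ranging over a box. Assume $\mathsf g_t\ge\frac12$, $W_t\ge-m$ and $\sum_{i<j}v_t\ge-b'N$ with $b'\ge0$. For bosons assume also $m+b'<0$. Suppose the $t$-derivatives of the coefficients of orders $1,\dots,n$ are bounded by $A\ge1$. Then $\ln\Xi$ is smooth in $t$, and its derivatives of order $n\ge1$ are at most $C_n(AR^{2D})^n$.*

*Proof.* Fix $t$, and put $\mathcal K=\sum_i(1-\Delta_i)\ge N$ on Fock space. For suitable $C_1$ and $c\le1$,

$$\hat H:=H(t)+C_1R^D\ge c\,\mathcal K .$$

For bosons this follows from $m+b'<0$. For fermions it holds because the negative eigenvalues of $-\frac14\Delta-C$ on $\Lambda$ have sum $O(R^D)$.

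The function $f(r)=\ln\operatorname{Tr}e^{-r\hat H}$ is convex. It satisfies $f(\frac12)\le CR^D$, and the vacuum gives $f(1)\ge-C_1R^D$. With $\tau=R^{-D}/4$, convexity yields

$$\operatorname{Tr}e^{-(1-2\tau)\hat H}\le C\operatorname{Tr}e^{-\hat H}.\tag{4.1}$$

In the $N$-particle sector, perturb the three coefficients by complex functions of norm at most $c\tau/(1+N)$. The perturbing form is bounded in absolute value by

$$\frac{c\tau}{1+N}\,(\mathcal K+N^2)\le\tau\hat H .$$

The semigroup is holomorphic in the perturbation [18, sections VII.4 and IX.2]. By (3.1), its trace norm is at most $\operatorname{Tr}_Ne^{-(1-\tau)\hat H}$, so its trace is holomorphic too. Keeping the shift $C_1R^D$ fixed, Cauchy's estimates and the chain rule give

$$\big|\partial_t^n\operatorname{Tr}_Ne^{-\hat H}\big|\le C_n\Big(\frac{A(1+N)}\tau\Big)^n\operatorname{Tr}_Ne^{-(1-\tau)\hat H}\le C_n\Big(\frac A{\tau^2}\Big)^n\operatorname{Tr}_Ne^{-(1-2\tau)\hat H}.$$

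The last step uses $(1+N)^n\le C_n\tau^{-n}e^{c\tau N}$ and $\hat H\ge cN$.

The sum over $N$ converges uniformly in $t$, because $\hat H\ge c\mathcal K$. By (4.1), $|\partial_t^n\Xi|\le C_n(AR^{2D})^n\,\Xi$. The bound for $\ln\Xi$ follows. ∎

### 4.2 The local grand potential

Define

$$\Theta(\Lambda,W;y)=\int_0^\infty\rho(\Lambda,W+u;y)\,du .$$

The function $F(u)=\ln\Xi(\Lambda,W+u)$ is convex and nonnegative, and $-F'(u)=\int\rho\,dy$ is the mean particle number. Stability and comparison with an ideal gas give $F(u)\le C|\Lambda|e^{-u}$. Hence

$$\ln\Xi(\Lambda,W)=\int_{\mathbb R^D}\Theta(\Lambda,W;y)\,dy.\tag{4.2}$$

For $u\ge1$, convexity gives $-F'(u)\le F(u-1)\le C|\Lambda|e^{-u}$. Apply this to $\Lambda\cap B(y,u)$ and use Proposition 3. The result is $\rho(\Lambda,W+u;y)\le Ce^{-cu}$ for every admissible pair.

So $\Theta$ is bounded. Moreover, if two admissible pairs coincide in $B(y,R)$, then

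$$\Big|\Theta(\Lambda,W;y)-\int_0^R\rho(\Lambda',W'+u;y)\,du\Big|\le Ce^{-cR}.\tag{4.3}$$

We define $\Theta$ for $\Lambda=\mathbb R^D$ as the limit over large balls, and (4.3) remains true. The function $\Theta$ is covariant under Euclidean motions, and it vanishes when $\operatorname{dist}(y,\Lambda)\ge1$.

The next lemma removes the cutoff $R$.

**Lemma 6.** *For $R\ge R_0$, let $f_R$ be smooth on $[0,R^{-3}]$, with $|f_R^{(n)}|\le C_nR^{p_n}$ for all $n$. Suppose $|f(\varepsilon)-f_R(\varepsilon)|\le Ce^{-cR}$ for $0<\varepsilon\le R^{-3}$. Then the limits $a_j=\lim_{R\to\infty}f_R^{(j)}(0)/j!$ exist, and*

$$f(\varepsilon)=\sum_{j<J}a_j\varepsilon^j+O(\varepsilon^J)\quad\text{for every }J.$$

*The convergence and the remainder depend only on the given constants.*

*Proof.* Let $R\le R'\le2R$ with $R$ large, and put $h=e^{-cR/(j+1)}$. On $(0,h]$, the Taylor polynomials of degree $j$ of $f_R$ and $f_{R'}$ differ by at most $CR^ph^{j+1}$ for some $p$. By equivalence of norms on polynomials, their $j$-th coefficients differ by at most $CR^ph$.

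So $a_j$ exists and is approached at an exponential rate in $R$. Now take $R=\ln^2(1/\varepsilon)$ and expand $f_R$ through order $J$. The Taylor remainder is $O(\varepsilon^{J+1}R^{p_{J+1}})$, and all other errors are smaller than every power of $\varepsilon$. ∎

### 4.3 Bulk and boundary terms: proof of Theorem 1

Put $\varepsilon=1/L$. Extend $w$ to $\mathbb R^D$ so that $w\ge-m$ and all its derivatives are bounded. For $x_0\in\partial\Omega$, let

$$E(x_0,r,\varepsilon)=\Theta\big(L\Omega,w(\varepsilon\,\cdot);Lx_0+r\nu\big)-1_{r>0}\,\Theta\big(\mathbb R^D,w(\varepsilon\,\cdot);Lx_0+r\nu\big).$$

Let $r_1$ be the width of a tubular neighbourhood of $\partial\Omega$. By (4.3), $|E|\le Ce^{-cr}$ for $-1\le r\le r_1L$. At greater distance from the wall, the two values of $\Theta$ differ by $O(e^{-cL})$. Tubular coordinates in (4.2) then give

$$\ln\Xi_L=L^D\int_\Omega f^{\rm b}(x,\varepsilon)\,dx+L^{D-1}\int_{\partial\Omega}f^\partial(x_0,\varepsilon)\,dS+O(e^{-cL}),\tag{4.4}$$

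where

$$f^{\rm b}=\Theta\big(\mathbb R^D,w(x+\varepsilon\,\cdot);0\big),\qquad f^\partial=\int_{-1}^{r_1L}E(x_0,r,\varepsilon)\prod_i(1-\varepsilon r\kappa_i)\,dr .$$

**The bulk term.** Set

$$f_R^{\rm b}=\int_0^R\rho\big(B(0,R),\,w(x+\varepsilon\,\cdot)+u;\,0\big)\,du .$$

By (4.3), it differs from $f^{\rm b}$ by $O(e^{-cR})$. Lemma 5, with parameters $(\varepsilon,s)$ and $s\ge0$, bounds each $\varepsilon$-derivative by a power of $R$. So Lemma 6 applies, uniformly in $x$.

**The boundary term.** In the coordinates of section 2.2, put

$$\psi_\varepsilon(y')=\psi(\varepsilon y')/\varepsilon,\qquad\Phi_\varepsilon(y)=\big(y',\,y_D+\psi_\varepsilon(y')\big),\qquad\Lambda_R=B(0,3R)\cap\{y_D>0\}.$$

The function $\psi_\varepsilon$ is smooth down to $\varepsilon=0$, where it vanishes. Let $\varepsilon\le R^{-3}$ with $R$ large. Then $\Phi_\varepsilon$ moves points of $B(0,3R)$ by $O(1/R)$. Hence $\Phi_\varepsilon(\Lambda_R)$ coincides with $L(\Omega-x_0)$ inside $B(0,2R)$.

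With $W_\varepsilon=w(x_0+\varepsilon\,\cdot)$, set

$$f_R^\partial=\int_{-1}^Rdr\prod_i(1-\varepsilon r\kappa_i)\int_0^Rdu\,\Big[\rho\big(\Phi_\varepsilon(\Lambda_R),W_\varepsilon+u;r\nu\big)-1_{r>0}\,\rho\big(B(0,3R),W_\varepsilon+u;r\nu\big)\Big].$$

By (4.3) and the decay of $E$, it differs from $f^\partial$ by $O(e^{-cR})$.

The map $\Phi_\varepsilon$ has Jacobian one, so composition with it is unitary. It turns the Hamiltonian on $\Phi_\varepsilon(\Lambda_R)$ into one on the fixed domain $\Lambda_R$, with coefficients

$$\mathsf g=(D\Phi_\varepsilon)^{-1}(D\Phi_\varepsilon)^{-T},\qquad (W_\varepsilon+u+s\chi_{r\nu})\circ\Phi_\varepsilon,\qquad g\,v\big(\Phi_\varepsilon(y)-\Phi_\varepsilon(\tilde y)\big).\tag{4.5}$$

We have $\mathsf g\ge\frac12$, and the interaction is still stable with constant $gb_v$. Each derivative of (4.5) in $(\varepsilon,s)$ is bounded by a power of $R$. Lemmas 5 and 6 therefore apply, uniformly in $x_0$.

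Inserting the expansions of $f^{\rm b}$ and $f^\partial$ into (4.4) gives (2.3). Here $P_j$ and $Q_j$ are the limits $a_j$ of Lemma 6.

**The form of the coefficients.** At $\varepsilon=0$, the functions (4.5) depend on $w$ and $\psi$ only through the value $w(x_0)$. Their Taylor coefficients of order $l$ in $\varepsilon$ are polynomials of weight $l$ in the derivatives of $w$ and $\psi$. The same is true of the factor $\prod_i(1-\varepsilon r\kappa_i)$.

By the chain rule, $\partial_\varepsilon^jf_R^\partial|_{\varepsilon=0}$ is a polynomial of weight $j$, with coefficients continuous in $w(x_0)$. Such polynomials form a finite-dimensional space. Every finite list of derivatives is realized by some admissible $w$ and $\psi$, and the limit $R\to\infty$ is locally uniform. So $Q_j$ is a polynomial of the same kind. It is $O(D-1)$-invariant because $f^\partial$ does not depend on the tangent frame.

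The argument for $P_j$ is the same. All constants above are locally uniform in $g,w,v$, which completes the proof. ∎

### 4.4 Thermodynamic derivatives: proof of Theorem 2

Multiplying $\beta$ by a factor $b$ near $1$ is equivalent, after rescaling lengths, to replacing $L$ by $L/\sqrt b$ and $gv$ by $bg\,v(\sqrt b\,\cdot)$, with the corresponding change of $w$. So (2.3) holds uniformly on small parameter boxes.

Put $F_L=L^{-D}\ln\Xi_L$. Given $j$ and $M$, choose numbers $c_1,\dots,c_{j+M}$ with $\sum_ic_ii^{-l}=\delta_{lj}$ for $0\le l<j+M$. This is a Vandermonde system. Then

$$E_L:=L^j\sum_ic_iF_{iL}=C_j+O(L^{-M}).\tag{4.6}$$

Lemma 5 with $R=CL$ gives $\|E_L\|_{C^{n+1}}=O(L^p)$, where $p$ does not depend on $M$. Apply the interpolation inequality

$$\|f\|_{C^n}\le C\,\|f\|_\infty^{1/(n+1)}\,\|f\|_{C^{n+1}}^{n/(n+1)}$$

to $E_{2L}-E_L$. For $M$ large, it shows that $E_{2^k}$ converges in $C^n$. So $C_j$ is smooth.

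Now take the remainder of (2.3) at an order much larger than $J$. It is as small as we like in $C^0$, and bounded by a fixed power of $L$ in $C^{n+1}$. The same inequality makes it $O(L^{D-J})$ in $C^n$. ∎

## 5 The effect of boundaries, potentials and interactions

In this section, we recover the ideal gas formula and then describe the leading terms with interaction.

### 5.1 Ideal gases

Take $g=0$ and $w=L^{-2}U-\ln z$. This is the setting of [1] for the operator $-\Delta+U$ on $\Omega$. By Theorem 2 and Taylor expansion in the amplitude of $U$, $\ln\Xi_L$ has a complete expansion. For $z\le\frac12$, summing the heat trace expansion in the fugacity series identifies it as

$$\ln\Xi_L\sim\frac q{(4\pi)^{D/2}}\sum_lB_l\,L^{D-2l}\,h_{D/2+1-l}(z).\tag{5.1}$$

For fermions, $F_L$ is holomorphic in $z\in\mathbb C\setminus(-\infty,0]$ and is bounded on compact subsets, uniformly in $L$. So $E_{2L}-E_L$ in (4.6) is $O(L^j)$ on compact subsets and $O(L^{-M})$ on $[\frac14,\frac12]$. Since $M$ is arbitrary, the two-constants theorem shows that each coefficient is analytic in $z>0$.

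Hence (5.1) holds for all $z>0$, with the exact coefficients $B_l$ of $-\Delta+U$. The continuation used in [1] is thus justified as the case $g=0$.

### 5.2 Interacting gases

Invariance forces $P_j=0$ for odd $j$ and fixes the form of the first terms:

$$C_0=\int_\Omega p(w)\,dx,\qquad C_1=\int_{\partial\Omega}\sigma(w)\,dS,$$

$$C_2=\int_\Omega\big[A_1(w)|\nabla w|^2+A_2(w)\Delta w\big]dx+\int_{\partial\Omega}\Big[\varkappa(w)\sum_i\kappa_i+A_3(w)\,\partial_\nu w\Big]dS .$$

Here $p$ is $\beta$ times the pressure of the homogeneous interacting gas. For constant $w=-\ln z$, the expansion begins

$$\begin{aligned}\ln\Xi_L={}&p\,|\Omega|L^D+\sigma\,|\partial\Omega|L^{D-1}+\varkappa\,L^{D-2}\int_{\partial\Omega}\sum_i\kappa_i\,dS\\&+L^{D-3}\int_{\partial\Omega}\Big[A_4\Big(\sum_i\kappa_i\Big)^2+A_5\sum_i\kappa_i^2\Big]dS+O(L^{D-4}).\end{aligned}$$

At $g=0$, equation (5.1) and the known $B_0,B_{1/2},B_1$ [5] give

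$$p=\frac{q\,h_{D/2+1}(z)}{(4\pi)^{D/2}},\qquad\sigma=-\frac{q\,h_{(D+1)/2}(z)}{4\,(4\pi)^{(D-1)/2}},\qquad\varkappa=\frac{q\,h_{D/2}(z)}{3\,(4\pi)^{D/2}}.$$

By Theorem 2 applied to a ball, these three coefficients are smooth in $g$ down to $g=0$. They therefore stay nonzero at weak coupling.

In two dimensions, the Gauss–Bonnet theorem gives Kac's formula for the interacting gas:

$$\ln\Xi_L=p\,|\Omega|\,L^2+\sigma\,|\partial\Omega|\,L+2\pi\varkappa\,\chi_E(\Omega)+O(L^{-1}),$$

$$2\pi\varkappa=\mp\frac q6\ln(1\mp z)+O(g),$$

where $\chi_E$ is the Euler characteristic. At any fugacity, the grand potential of a sufficiently weakly interacting Fermi gas in the dilates $L\Omega$ thus determines the area, the perimeter and the number of holes of a connected smooth container.

## 6 Conclusion

We have shown that the heat kernel form of the grand potential survives interactions. It holds to all orders, with local coefficients and controlled remainders, and it may be differentiated term by term. For fermions it covers every fugacity at weak coupling. The ideal gas expansion of [1] is the special case $g=0$.

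The threshold $g_0$ depends on the fugacity, so the result is not uniform down to zero temperature. Hard cores, long-range forces and Bose condensation are also not covered. Section 4 uses the restrictions on $z$ and $g$ only through Proposition 3 and, for bosons, the inequality $m+gb_v<0$. A proof of locality for fermions in a larger region would therefore extend the expansion to that region.
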